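\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{probl}{Problem}
\newtheorem*{repth}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{A Short Proof of Calbet's Bounds for $K_r$-saturated Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $K_r$-saturated if it is $K_r$-free and stops being so whenever a missing edge is added. By a theorem of Day, the least number of edges in such a graph with $n$ vertices and minimum degree at least $t$ is $tn-c(r,t)$ for large $n$. Calbet proved that
$$ \frac{4^{t-r}}{\sqrt{t-r+3}}+r^2 \ll c(r,t) \ll \frac{4^{t-r}\min(r,\sqrt{t-r+3})}{\sqrt{t-r+3}}+r^2 $$
for all $r\geq 3$ and $t\geq r-2$, by developing a new version of the Two Families Theorem. We give a short, self-contained proof of these estimates, with explicit constants. The main point is a greedy rule for choosing edges, under which the new version is no longer needed.
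\end{abstract}

\section{Introduction}\label{intro}

A graph $G$ is $H$-saturated if it has no subgraph isomorphic to $H$, but acquires one as soon as any two non-adjacent vertices are joined. How few edges such a graph can have is the subject of the survey \cite{survey}. For cliques the question was answered by Erd\H{o}s, Hajnal and Moon \cite{EHM}: a $K_r$-saturated graph on $n\geq r$ vertices has at least $(r-2)n-\binom{r-1}{2}$ edges, and this is best possible.

Almost all vertices of the extremal graph have degree $r-2$, and Duffus and Hanson \cite{DH} began the study of what happens when the minimum degree is prescribed. For $r\geq 3$ and $t\geq r-2$, write $sat(n,K_r,t)$ for the least size of an $n$-vertex $K_r$-saturated graph whose degrees are all at least $t$. Bollob\'as conjectured that $sat(n,K_3,t)=tn-O_t(1)$. After progress by Alon, Erd\H{o}s, Holzman and Krivelevich \cite{AEHK} and by Pikhurko \cite{Pikhurko}, Day (Theorem 1.1 in \cite{Day}) proved this for every $r$, and deduced that $tn-sat(n,K_r,t)$ equals a constant $c(r,t)$ once $n$ is large. His upper bound for the constant was doubly exponential in a power of $t$. Calbet (Theorem 1 in \cite{Calbet}) then obtained the following estimates, in which the implied constants are absolute.

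\begin{theorem}[Calbet]\label{main}
If $r\geq 3$ and $t\geq r-2$ are integers, then
$$ \frac{4^{t-r}}{\sqrt{t-r+3}}+r^2 \ll c(r,t) \ll \frac{4^{t-r}\min(r,\sqrt{t-r+3})}{\sqrt{t-r+3}}+r^2 \ . $$
\end{theorem}

In particular, $c(r,t)$ has order $4^t/\sqrt t$ when $r$ is fixed. The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The lower bound comes from a short construction, and the difficulty lies in the upper bound, which we prove in an explicit form.

\begin{theorem}\label{explicit}
Let $r\geq 3$ and $t\geq r-2$ be integers and put $k=t-r+3$. Every $K_r$-saturated graph $G$ with $\delta(G)\geq t$ satisfies
$$ t|G|-e(G)\leq 2t^2+2\sum_{\ell=0}^{r-3}\binom{2k+2}{k+1+\ell} \ . $$
\end{theorem}

Both Day and Calbet grow a set $S$ of vertices until the vertices outside it are no longer short of edges. In Calbet's argument (Lemma 4 in \cite{Calbet}), each step takes an edge $v_iw_i$, where $v_i$ is short of edges, and adds the neighbourhood of $v_i$ to $S$. The steps are counted using the common neighbours of $v_i$ and $w_j$ for $i<j$. The obstacle is that these common neighbours may be among the vertices added at step $i$. To overcome it, Calbet proves a new Two Families Theorem (Theorem 6 in \cite{Calbet}). This requires vector space analogues, a simultaneous induction on two extremal functions and separate results for degenerate ranges of the parameters.

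We avoid the obstacle instead. Among \emph{all} available edges $vw$, we always take one for which $w$ has the fewest neighbours in $S$. If this minimum is the same at steps $i<j$, then $w_j$ has gained no neighbour in $S$ in between. Its common neighbours with $v_i$ were therefore in $S$ before step $i$, and the classical Two Families Theorem applies. We also start the process from a closed neighbourhood, which removes the degenerate ranges. What is left is a sum of binomial coefficients that is bounded by using one identity twice.

The remaining ingredients are not new. The criterion for being short of edges is Day's. The estimate for the cost of a step, the use of a lemma of Hajnal to pass from clique numbers to cardinalities, and the construction are Calbet's. We prove everything we use, including the classical results of Hajnal and F\"uredi, and quote Day's theorem only for the definition of $c(r,t)$.

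Section \ref{notation} fixes notation. In section \ref{constr} we describe the graphs behind the lower bound for $r=3$, and in section \ref{bu} we extend them to all $r$ and all large $n$. Theorems \ref{main} and \ref{explicit} are proved in section \ref{results}, using one lemma on pairs of sets whose proof is given in section \ref{TFT}. We end with two problems in section \ref{further}.

\section{Notation}\label{notation}

\subsection{Graph theory notation}

The order, size, minimum degree and clique number of a graph $G$ are $|G|$, $e(G)$, $\delta(G)$ and $\omega(G)$. For $S\subseteq V(G)$, the symbols $e(S)$ and $\omega(S)$ refer to the subgraph induced by $S$, with $\omega(\emptyset)=0$. A vertex $v$ has neighbourhood $\Gamma(v)$, closed neighbourhood $\Gamma[v]=\Gamma(v)\cup\{v\}$ and degree $d(v)$, and we put $d_S(v)=|\Gamma(v)\cap S|$. Index sets $I$ are finite sets of integers.

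\subsection{Asymptotic notation}

Both $f\ll g$ and $g\gg f$ mean that $f\leq Cg$ for an absolute constant $C>0$, and $f\asymp g$ means that $f\ll g\ll f$. We take $\binom{n}{m}=0$ when $m>n$, and use the standard estimate $\binom{2m}{m}\asymp 4^m/\sqrt{m+1}$.

\section{Construction}\label{constr}

In this section we describe, for each $k\geq 1$, a $K_3$-saturated graph $F_k$ with
\begin{equation}\label{F}
\delta(F_k)=k \qquad\text{and}\qquad k|F_k|-e(F_k)\geq \frac12\binom{2k-2}{k-1} \ .
\end{equation}
Let $F_1=K_2$. For $k\geq2$ we use the graph called $G_k'$ in section 3 of \cite{Calbet}. Its vertices are the elements of a set $X$ of size $2k-2$, the $(k-1)$-subsets of $X$, and one further vertex $z$. Join $z$ to every element of $X$, and join each $(k-1)$-set $T$ to its own elements and to the vertex $X\setminus T$.

The set $X$ is independent, and so is the neighbourhood of each vertex outside $X$. Hence there are no triangles. Any two non-adjacent vertices have a common neighbour: two elements of $X$ share $z$; the vertices $z$ and $T$ share the elements of $T$; two non-complementary sets intersect; and $T$ shares $X\setminus T$ with any element $x\notin T$. So $F_k$ is $K_3$-saturated.

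The sets $T$ have degree $k$, the vertex $z$ has degree $2k-2\geq k$, and the elements of $X$ have degree $1+\binom{2k-3}{k-2}\geq k$. With $M=\binom{2k-2}{k-1}$ we have $|F_k|=M+2k-1$ and $e(F_k)=(k-\frac12)M+2k-2$, which gives (\ref{F}).

\section{Blow-ups and conical vertices}\label{bu}

In this section we apply two standard operations to $F_k$, as in \cite{Day} and \cite{Calbet}.

\begin{lemma}\label{lower}
Let $r\geq3$ and $t\geq r-2$ be integers and put $k=t-r+3$. Then
$$ c(r,t)\geq \frac12\binom{2k-2}{k-1}+\binom{r-2}{2} \ . $$
\end{lemma}

\begin{proof}
Blow up a vertex of degree $k$ in $F_k$, that is, add any number of new vertices with the same neighbourhood. The resulting graph $F$ is still $K_3$-saturated and still satisfies (\ref{F}). Now add $h=r-3$ conical vertices, that is, vertices joined to all others. We obtain a $K_r$-saturated graph $G$ with $\delta(G)=k+h=t$, and
$$ t|G|-e(G)=k|F|-e(F)+th-\binom h2\geq \frac12\binom{2k-2}{k-1}+\binom{h+1}{2} \ , $$
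since $t\geq h$. The order of $G$ can be any sufficiently large integer, so the lemma follows.
\end{proof}

\section{Main results}\label{results}

In this section we prove Theorems \ref{explicit} and \ref{main}. We need the following form of the classical Two Families Theorem, which is proved in section \ref{TFT}.

\begin{lemma}\label{cliques}
Let $p,q\geq s\geq1$ be integers and let $(A_i,B_i)_{i\in I}$ be pairs of sets of vertices in a graph, such that
\begin{enumerate}
\item $|A_i|\leq p$, $|B_i|\leq q$ and $\omega(B_i)\geq s$ for all $i$;
\item $\omega(A_i\cap B_i)<s$ for all $i$;
\item $\omega(A_i\cap B_j)\geq s$ for all $i<j$.
\end{enumerate}
Then
$$ |I|\leq\sum_{\ell=0}^{s-1}\binom{p+q-2s+2}{p-s+1+\ell} \ . $$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{explicit}]
Put $s=r-2$, so that $t=s+k-1$. As $G$ is $K_r$-saturated, two distinct vertices have an $s$-clique in their common neighbourhood if and only if they are non-adjacent. Write $V=V(G)$, and for $S\subseteq V$ let $\Phi(S)=t|S|-e(S)$. Our task is to bound $\Phi(V)$.

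Call a vertex $v\notin S$ \emph{bad} for $S$ if $d(v)+d_S(v)<2t$. Since
$$ e(G)=e(S)+\sum_{v\notin S}\frac{d(v)+d_S(v)}{2} \ , $$
we have $\Phi(V)\leq\Phi(S)$ whenever no vertex is bad for $S$. Note also that a bad vertex has a neighbour outside $S$, because $d(v)\geq t$.

\medskip
\emph{The process.} If $\delta(G)\geq 2t$ then $\Phi(V)\leq0$. Otherwise, take a vertex $u$ with $d(u)<2t$ and let $S_1=\Gamma[u]$, so that $\Phi(S_1)\leq 2t^2$. Suppose that $S_i$ has been defined and that some vertex is bad for it. Call $(v,w)$ \emph{available} at step $i$ if $v$ and $w$ are adjacent vertices outside $S_i$ and $v$ is bad for $S_i$. Choose an available pair $(v_i,w_i)$ with $d_{S_i}(w_i)$ as small as possible, and put
$$ S_{i+1}=S_i\cup\Gamma[v_i] \ , \qquad A_i=\Gamma(v_i)\cap S_i \ , \qquad B_i=\Gamma(w_i)\cap S_i \ . $$
The sets $S_i$ grow strictly, so we eventually reach one for which no vertex is bad.

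Let $a_i=t-|A_i|$ and $b_i=t-|B_i|$. Since $v_i$ is bad, it has $d(v_i)-|A_i|<2a_i$ neighbours outside $S_i$. In particular $a_i\geq1$. By the choice of $w_i$, each of these neighbours sends at least $t-b_i$ edges to $S_i$, so adding them all increases $\Phi$ by at most $2a_i\max(b_i,0)$. Adding $v_i$ afterwards changes $\Phi$ by $t-d(v_i)\leq0$. Moreover, $v_i$ and $w_i$ lie outside $\Gamma[u]$, so both $A_i$ and $B_i$ contain an $s$-clique, and hence $a_i,b_i\leq k-1$. If $I_{a,b}$ denotes the set of steps $i$ with $(a_i,b_i)=(a,b)$, we conclude that
\begin{equation}\label{cost}
\Phi(V)\leq 2t^2+2\sum_{a,b=1}^{k-1}ab\,|I_{a,b}| \ .
\end{equation}

\medskip
\emph{Counting the steps.} We check that Lemma \ref{cliques} applies to $(A_i,B_i)_{i\in I_{a,b}}$ with $p=t-a$ and $q=t-b$. Condition 1 has just been verified, and condition 2 holds because $v_i$ and $w_i$ are adjacent.

For condition 3, let $i<j$ belong to $I_{a,b}$. Since $S_i\subseteq S_j$, the pair $(v_j,w_j)$ was already available at step $i$. Therefore
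$$ t-b=d_{S_i}(w_i)\leq d_{S_i}(w_j)\leq d_{S_j}(w_j)=t-b \ . $$
Equality holds throughout, which means that $B_j\subseteq S_i$. As $\Gamma[v_i]\subseteq S_j$, it follows that
$$ \Gamma(v_i)\cap\Gamma(w_j)=\Gamma(v_i)\cap B_j=A_i\cap B_j \ . $$
The left-hand side contains an $s$-clique, because $w_j\notin\Gamma[v_i]$. This proves condition 3, and Lemma \ref{cliques} gives
\begin{equation}\label{count}
|I_{a,b}|\leq\sum_{\ell=0}^{r-3}\binom{2k-a-b}{k+\ell-a} \ .
\end{equation}

\medskip
\emph{Summation.} Counting the $(y+2)$-subsets of $\{0,\dots,n\}$ according to their second smallest element shows that $\sum_{x=1}^n x\binom{n-x}{y}=\binom{n+1}{y+2}$ for $y\geq0$. Fix $\ell$. The corresponding term in (\ref{count}) vanishes if $b>k-\ell$, and otherwise equals $\binom{2k-b-a}{k-\ell-b}$. Using the identity first for $a$ and then for $b$, we get
\begin{equation}\label{sum}
\sum_{a,b=1}^{k-1}ab\binom{2k-a-b}{k+\ell-a}\leq\sum_{b=1}^{k-1}b\binom{2k+1-b}{k+\ell-1}\leq\binom{2k+2}{k+\ell+1} \ .
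\end{equation}
The theorem follows from (\ref{cost}), (\ref{count}) and (\ref{sum}).
\end{proof}

Calbet's upper bound also holds for $c'(r,t)$, the maximum of $t|G|-e(G)$ over $K_r$-saturated graphs $G$ of any order with $\delta(G)\geq t$. We deduce Theorem \ref{main} in this stronger form.

\begin{repth}
If $r\geq 3$ and $t\geq r-2$ are integers, then
$$ \frac{4^{t-r}}{\sqrt{t-r+3}}+r^2 \ll c(r,t)\leq c'(r,t) \ll \frac{4^{t-r}\min(r,\sqrt{t-r+3})}{\sqrt{t-r+3}}+r^2 \ . $$
\end{repth}

\begin{proof}
Let $k=t-r+3$, so that $4^k\asymp4^{t-r}$. The first inequality follows from Lemma \ref{lower}, since $\binom{2k-2}{k-1}\asymp4^k/\sqrt k$ and $\frac12+\binom{r-2}{2}\gg r^2$. The second is immediate from the definitions. For the third, the sum in Theorem \ref{explicit} is at most
$$ \min\left(4^{k+1},\ r\binom{2k+2}{k+1}\right)\ll\frac{4^k\min(r,\sqrt k)}{\sqrt k} \ , $$
while $t^2\ll k^2+r^2\ll 4^k/\sqrt k+r^2$.
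\end{proof}

\begin{rem}
For fixed $r$, even Lemma \ref{cliques} can be dispensed with. Conditions 2 and 3 show that $A_i$ meets $B_j\setminus A_j$ whenever $i<j$ lie in $I_{a,b}$. The Skew Two Families Theorem (the case $d=0$ of Theorem \ref{Furedi} below), applied to the pairs $(A_i,B_i\setminus A_i)$, gives $|I_{a,b}|\leq\binom{2t-a-b}{t-a}$. Summing as above, we obtain $c'(r,t)\leq2t^2+2\binom{2t+2}{t+1}$ for every $r$.
\end{rem}

\section{The Two Families Theorem}\label{TFT}

In this section we recall two classical results and deduce Lemma \ref{cliques} from them.

\subsection{Context}

The Two Families Theorem goes back to Bollob\'as \cite{Bollobas}. Its skew form, in which only the pairs $i<j$ are required to intersect, is due to Frankl \cite{Frankl} and Kalai \cite{Kalai}, and rests on the algebraic method of Lov\'asz \cite{Lovasz}. F\"uredi \cite{Furedi} extended it as follows.

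\begin{theorem}[F\"uredi, 1984]\label{Furedi}
Let $p,q>d\geq0$ be integers and let $(A_i,B_i)_{i\in I}$ be pairs of sets with $|A_i|\leq p$, $|B_i|\leq q$ and $|A_i\cap B_i|\leq d$ for all $i$, and $|A_i\cap B_j|>d$ for all $i<j$. Then $|I|\leq\binom{p+q-2d}{p-d}$.
\end{theorem}

The second result is a special case of the lemma in \cite{Hajnal}.

\begin{lemma}[Hajnal, 1965]\label{Hajnal}
If no vertex of a graph $H$ lies in all of its maximum cliques, then $|H|\geq2\omega(H)$.
\end{lemma}

\subsection{Proofs}

We first prove Lemma \ref{cliques}. The sets $D_i$ below play the role of those in Lemmas 3 and 4 of \cite{Calbet}.

\begin{proof}[Proof of Lemma \ref{cliques}]
For each $i$, choose a minimal subset $D_i\subseteq A_i\cap B_i$ such that
\begin{equation}\label{D}
|(A_i\cap B_i)\setminus D_i|+\omega(D_i)\leq s-1 \ .
\end{equation}
This is possible because $A_i\cap B_i$ itself qualifies, by condition 2. No vertex lies in every maximum clique of $D_i$, since deleting it from $D_i$ would leave the left-hand side of (\ref{D}) unchanged. So $|D_i|\geq2\omega(D_i)$ by Lemma \ref{Hajnal}.

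Fix $0\leq\ell\leq s-1$, put $d=s-1-\ell$, and consider only the indices $i$ with $\omega(D_i)=\ell$, assuming there are any. Let $E_i=B_i\setminus D_i$. Then $|E_i|\leq q-2\ell$, and $|A_i\cap E_i|\leq d$ by (\ref{D}). An $s$-clique in $B_j$ has at most $\ell$ vertices in $D_j$, so it has more than $d$ vertices in $E_j$. Thus condition 1 gives $q-2\ell>d$, and condition 3 gives $|A_i\cap E_j|>d$ for $i<j$. By Theorem \ref{Furedi}, applied to the pairs $(A_i,E_i)$, the number of these indices is at most
$$ \binom{p+(q-2\ell)-2d}{p-d}=\binom{p+q-2s+2}{p-s+1+\ell} \ . $$
Now sum over $\ell$.
\end{proof}

For completeness we include proofs of the two classical results, for which no novelty is claimed. The first combines Lov\'asz's exterior algebra argument with an encoding of sets by polynomials, familiar from the theory of resultants (compare \cite{Blokhuis}). The second is the usual induction.

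\begin{proof}[Proof of Theorem \ref{Furedi}]
By padding each set with new elements of its own, we may assume that $|A_i|=p$ and $|B_i|=q$. We may also assume that all elements are real numbers. Let $P$ be the space of real polynomials of degree less than $p+q-d$, and let $U_i$ and $W_i$ be the subspaces of polynomials vanishing on $A_i$ and on $B_i$. Their dimensions are $q-d$ and $p-d$. We have $U_i\cap W_j\neq0$ exactly when $|A_i\cup B_j|<p+q-d$, that is, when $|A_i\cap B_j|>d$.

Let $N=p+q-2d$. A generic linear map $\pi:P\to\mathbb R^N$ is injective on each of the finitely many $N$-dimensional spaces $U_i\oplus W_i$. Let $\alpha_i$ and $\beta_i$ be the exterior products of bases of $\pi(U_i)$ and $\pi(W_i)$. Then $\alpha_i\wedge\beta_i\neq0$, whereas $\alpha_i\wedge\beta_j=0$ for $i<j$. Hence the $\alpha_i$ are linearly independent in $\bigwedge^{q-d}\mathbb R^N$, a space of dimension $\binom{N}{p-d}$.
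\end{proof}

\begin{proof}[Proof of Lemma \ref{Hajnal}]
List the maximum cliques as $Q_1,\dots,Q_m$, and let $X_j$ and $Y_j$ be the intersection and the union of the first $j$ of them. For $j<m$, the set $X_j\cup(Y_j\cap Q_{j+1})$ is a clique, so it is no larger than $Q_{j+1}$. This says that $|X_j\setminus Q_{j+1}|\leq|Q_{j+1}\setminus Y_j|$, so $|X_j|+|Y_j|$ is non-decreasing in $j$. It starts at $2\omega(H)$, and it ends at $|Y_m|\leq|H|$ because $X_m$ is empty.
\end{proof}

\section{Ideas for further work}\label{further}

Our proof does not close the gap between the two sides of Theorem \ref{main}. Calbet conjectures that the lower bound is the truth (see sections 1 and 9.2 in \cite{Calbet}). As in that paper, the extra factor enters only through the sum over $\ell$ in Lemma \ref{cliques}. The sets to which we apply the lemma also satisfy $\omega(A_i)\leq s$ and $\omega(B_i)\leq s$, and we have made no use of this.

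\begin{probl}
Under this additional hypothesis, can the bound in Lemma \ref{cliques} be replaced by a constant multiple of the largest binomial coefficient $\binom{N}{\lfloor N/2\rfloor}$, where $N=p+q-2s+2$?
\end{probl}

For $r=3$, Lemma \ref{lower} and Theorem \ref{explicit} place $c(3,t)/\binom{2t}{t}$ between $\frac18$ and $8+o(1)$. The asymptotic constant in a related problem, on the ground sets of set-pair systems, was recently found by Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS}. A weaker form of Calbet's problem of finding $c(3,t)$ exactly is the following.

\begin{probl}
Does $c(3,t)/\binom{2t}{t}$ tend to $\frac18$ as $t\to\infty$?
\end{probl}

\end{document}
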